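\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\alg}[1]{#1^{\mathrm{a}}}
\newcommand{\sep}[1]{#1^{\mathrm{s}}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\bdn}{\mathrm{bdn}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Et}{\mathrm{Et}}
\newcommand{\NTP}{\ensuremath{\mathrm{NTP}_2}}
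\newcommand{\TP}{\ensuremath{\mathrm{TP}_2}}
\newcommand{\PTC}{\ensuremath{\mathrm{P}T\mathrm{C}}}
\newcommand{\PIC}{\ensuremath{\mathrm{P}I\mathrm{C}}}
\newcommand{\PpC}{\ensuremath{\mathrm{P}p\mathrm{C}}}
\newcommand{\eps}{\varepsilon}

\title{Which pseudo $T$-closed fields are NTP$_2$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pseudo $T$-closed fields satisfy a local-global principle for rational points.
Montenegro and Rideau-Kikuchi computed their burden when they are bounded,
perfect and have finitely many localizations. We remove the last two assumptions
and prove a converse: a pseudo $T$-closed field whose localizations are Henselian
and bounded is NTP$_2$ if and only if it is bounded and its localizations are
NTP$_2$. In particular, a pseudo $p$-adically closed field is NTP$_2$ if and only
if it is bounded, as conjectured by Chernikov, Kaplan and Simon. We also prove
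the approximation theorem for these fields with no finiteness hypothesis, and we
show that the natural extension of our criterion to unbounded localizations is
false.
\end{abstract}

\maketitle

\section{Introduction}

The place of a pseudo algebraically closed (PAC) field in Shelah's classification
depends on its Galois group. If the field is \emph{bounded}, that is, if it has
finitely many separable extensions of each degree, then it is simple \cite{CP}.
If not, it has the tree property of the second kind, \TP\ \cite{Cha08}.
Chernikov, Kaplan and Simon conjectured that this dichotomy survives in the
presence of orders and $p$-adic valuations: a pseudo real closed (PRC) or pseudo
$p$-adically closed (\PpC) field should be \NTP\ exactly when it is bounded
\cite[Conjecture~5.1]{CKS}. Montenegro \cite{Mon} proved this for PRC fields and
showed that bounded \PpC\ fields are \NTP. To our knowledge the last implication
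has remained open. Boundedness is known for large fields that are simple
\cite{PW} or rosy \cite{KMW}, but $\mathbb{Q}_p$ is neither.

Montenegro and Rideau-Kikuchi \cite{MR} placed these examples in the class of
pseudo $T$-closed (\PTC) fields. Under their Henselianity hypothesis \textbf{(H)},
such a field $K$ has a localization $K_\tau$ at every $V$-topology $\tau$. They
proved that rational points approximate local points, provided that only finitely
many $K_\tau$ fail to be separably closed. Schmid \cite{Sch} had treated the case
where no localization involved is separably closed. They then considered pseudo
$I$-closed (\PIC) fields, in which the structure of localizations with theories
$T_i$, $i\in I$, is named. Their main theorem says that if $I$ is finite and $K$
is bounded and perfect, then the burden of $K$ is the sum of the burdens of the
$T_i$. The later work of Gonz\'alez Leandro on imaginaries \cite{Gon} keeps these
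assumptions. This leaves three questions:
\begin{itemize}
\item Does approximation need a finiteness hypothesis? This is asked in
\cite[Section~3]{MR}.
\item What happens when $K$ is imperfect or $I$ is infinite?
\item Is boundedness necessary?
\end{itemize}

We show that approximation holds in every \PTC\ field satisfying \textbf{(H)}
(Theorem~\ref{approx}). We then compute the burden of every bounded \PIC\ field,
for any non-empty $I$ and any degree of imperfection (Theorem~\ref{burden}):
\[
\bdn(K)=\sum_{i\in I}\bdn_i(\Aa^1)\ \text{ if $K$ is perfect,}\qquad
\bdn(K)=\sum_{i\in I}\sum_{d\geq1}\bdn_i(\Aa^d)\ \text{ if not.}
\]
Finally, we show that boundedness is necessary as soon as the localizations are
bounded. For pure fields, the tameness assumption that \cite{MR} places on the
$T_i$ turns out to be automatic, and we obtain our main result
(Theorem~\ref{main}): \emph{a \PTC\ field satisfying \textup{\textbf{(H)}}, of any
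characteristic, whose localizations are bounded, is \NTP\ if and only if it is
bounded and its localizations are \NTP.} This completes the proof of the
conjecture of Chernikov, Kaplan and Simon (Corollary~\ref{PpC}). Similarly, a PAC
field with an arbitrary family of valuations is \NTP\ if and only if it is bounded
(Corollary~\ref{PAC}).

Some hypothesis on the localizations is needed, since there are unbounded NIP
Henselian fields. One would like to replace it by asking that $K$ be bounded
\emph{relative} to its localizations. We prove that this condition is always
necessary (Theorem~\ref{necessary}), and that it is not sufficient
(Theorem~\ref{counter}). We have no criterion for \NTP\ when some localization is
unbounded.\medskip

The text is organized as follows. Section~\ref{s:prelim} contains preliminaries.
Section~\ref{s:PTC} proves the approximation theorem, and Section~\ref{s:TP2} uses
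it to build \TP\ arrays. Section~\ref{s:PIC} introduces \PIC\ fields for arbitrary
$I$. In Section~\ref{s:bounded} we describe types in bounded \PIC\ fields, and in
Section~\ref{s:burden} we amalgamate them and compute the burden.
Section~\ref{s:class} contains the classification and the counterexample.

\section{Preliminaries}\label{s:prelim}

\subsection{Model theory}

A \emph{pattern} (or inp-pattern) of depth $\kappa$ in a definable set $X$ is an
array of definable subsets $\varphi_l(x,a_{lj})$ of $X$, for $l<\kappa$ and
$j<\omega$, such that row $l$ is $k_l$-inconsistent for some $k_l<\omega$ and every
\emph{path} $\{\varphi_l(x,a_{lf(l)}):l<\kappa\}$ is consistent. The \emph{burden}
$\bdn(X)$ is the supremum of the depths of patterns in $X$, possibly $\infty$. A
theory is \NTP\ if its home sort has burden less than $\infty$, and \emph{strong}
if its home sort has no pattern of depth $\omega$. To show that a theory has \TP,
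it is enough to find one formula that admits, for every $m$, an $m\times m$ array
with $2$-inconsistent rows and consistent paths. See \cite{Che} for these facts
and for the first two items below; the third is immediate.

\begin{fact}\label{patterns}\
\begin{enumerate}
\item The rows of a pattern can be taken mutually indiscernible, in any expansion
of the language, and indexed by any infinite order. For such arrays, if one path is
consistent then all are.
\item If the formula in each row is a disjunction, one can keep a single disjunct
in each row \cite[Lemma~7.1]{Che}.
\item The image of a pattern by a definable map with bounded finite fibers is a
pattern.
\end{enumerate}
\end{fact}

\subsection{Fields and varieties}

We write $\alg K$ and $\sep K$ for the algebraic and separable closures of $K$, and
$\Gal(K)$ for its absolute Galois group. Let $\Et_n(K)$ be the set of isomorphism
classes of \'etale $K$-algebras of degree $n$. Thus $K$ is bounded if and only if
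every $\Et_n(K)$ is finite. For $a\in K^n$, let $P_a=Y^n+a_1Y^{n-1}+\dots+a_n$ and
$E_a=K[Y]/(P_a)$. If $K$ is infinite, every \'etale algebra is of this form.

In characteristic $p$, an extension $E\leq F$ is separable if and only if a
$p$-basis of $E$ remains $p$-independent in $F$. In that case $F$ is also separable
over any intermediate field that is algebraic over $E$. Conditions involving $p$
are void in characteristic zero.

\begin{fact}[{\cite[Lemma~2.5]{Cha02}}]\label{three}
If $X,Y,Z$ are algebraically closed fields, algebraically independent over a common
algebraically closed subfield, then
$\alg{(XY)}\cap\alg{(XZ)}\alg{(YZ)}=XY$.
\end{fact}

Varieties are integral. The next lemma is our only tool for proving geometric
integrality.

\begin{lemma}\label{section}
Let $X\to S$ be a smooth morphism of varieties over an algebraically closed field.
If it has a section, then its fibers over some dense open subset of $S$ are
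geometrically integral.
\end{lemma}

\begin{proof}
The generic fiber is smooth and irreducible and has a rational point, so it is
geometrically integral. This property is constructible \cite[9.7.7]{EGA}.
\end{proof}

To check that $X$ is irreducible, we use the following remark. If $X$ is \'etale
over a smooth variety, then the preimage of a dense open subset is dense, so it is
enough that one such preimage be irreducible.

\begin{lemma}\label{curves}
Let $C_1,C_2$ be smooth geometrically integral curves over $K$. Let
$G:C_1\to\Aa^1$ be non-constant and $g:C_2\to\Aa^1$ be \'etale, and assume each
vanishes at some geometric point. Then for all but finitely many
$\eps\in K^\times$, the equation $G(z)=\eps g(z')$ defines a smooth geometrically
integral curve in $C_1\times C_2$.
\end{lemma}

\begin{proof}
Work over $\alg K$. The space of solutions $(z,z',\eps)$ is \'etale over
$C_1\times\mathbb{G}_m$. Its open subset $G(z)\neq0$ is isomorphic to an open subset
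of $C_1\times C_2$, so it is irreducible. A zero of $G$ and a zero of $g$ give a
section over $\mathbb{G}_m$, and Lemma~\ref{section} applies.
\end{proof}

\subsection{V-topological fields}

A subset of a topological field is \emph{bounded} if it can be scaled into any
neighborhood of $0$. Sums and products of bounded sets are bounded. A non-discrete
Hausdorff field topology is a \emph{$V$-topology} if $S^{-1}$ is bounded whenever
$S$ is bounded away from $0$. These are the topologies given by valuations and
absolute values, and distinct ones are independent \cite[Theorem~4.1]{PZ}. A
$V$-topology is \emph{Henselian} if, for every $n\geq1$, the polynomial
$Y^{n+1}+Y^n+\sum_{k<n}a_kY^k$ has a root whenever the $a_k$ are small enough.

\begin{fact}[{\cite[Proposition~2.8]{HHJ}}]\label{IFT}
Over a field $L$ with a Henselian $V$-topology, \'etale morphisms induce local
homeomorphisms on $L$-points.
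\end{fact}

Hence, for a smooth variety $V$, non-empty open subsets of $V(L)$ are Zariski
dense. Also, if $X\to Y$ is finite \'etale, the isomorphism class of the fiber
$X_y$ is locally constant in $y\in Y(L)$. To see this, apply Fact~\ref{IFT} to the
\'etale $Y$-scheme of isomorphisms between $X$ and $X_y\times Y$.

\begin{lemma}\label{noroot}
Let $L$ have a Henselian $V$-topology, and let $Q\in L[Y]$ be separable of degree
$n\geq1$ with no root in $L$. There are a bounded set $Z$ and a neighborhood
$\mathcal N$ of $Q$, in the space of polynomials of degree at most $n$, such that
$B(y)\neq0$ and $1/B(y)\in Z$ for all $B\in\mathcal N$ and $y\in L$.
\end{lemma}

\begin{proof}
By local constancy of fibers, $Q-t$ has no root for small $t$, so $1/Q$ is bounded
on $L$. The same holds for $Q^*=Y^nQ(1/Y)$. There is a bounded set containing $y$ or
$1/y$ for every $y$, and $y^k/Q(y)=(1/y)^{n-k}/Q^*(1/y)$. So $y^k/Q(y)$ is bounded
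on $L$ for all $k\leq n$. Thus $B/Q$ tends uniformly to $1$ as $B$ tends to $Q$.
\end{proof}

\section{Approximation in pseudo $T$-closed fields}\label{s:PTC}

Let $T$ be a theory of large fields, possibly with extra structure, and let $K$ be a
field in the same language. Let $T_K$ be the theory of the models of $T$ containing
$K$. As in \cite{MR}, algebraically closed fields count as models of $T$. A smooth
geometrically integral variety over $K$ is \emph{totally $T$} if it has a point in
every model of $T_K$. By largeness, its non-empty Zariski open subsets are then
totally $T$. The field $K$ is \emph{pseudo $T$-closed} (\PTC) if every totally $T$
variety has a $K$-point.

In this section $K$ is \PTC\ and satisfies:
\begin{itemize}
\item[\textbf{(H)}] for every $M\models T_K$, the field $M\cap\sep K$ admits a
Henselian $V$-topology.
\end{itemize}
For a $V$-topology $\tau$ on $K$, the \emph{localization} $K_\tau$ is the separable
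closure of $K$ in its $\tau$-completion.

\begin{fact}[{\cite[Proposition~3.12]{MR} and its proof}]\label{local}
Every $K_\tau$ is Henselian for $\tau$ and is $K$-isomorphic to $M\cap\sep K$ for
some $M\models T_K$. Every model of $T_K$ contains a copy of some $K_\tau$.
\end{fact}

\begin{proposition}\label{approxcurve}
Let $C$ be a totally $T$ curve. Given finitely many distinct $V$-topologies $\tau_i$
on $K$ and non-empty open sets $O_i\subseteq C(K_{\tau_i})$, the set
$C(K)\cap\bigcap_iO_i$ is infinite.
\end{proposition}

The cover $D$ below comes from \cite[Proposition~3.16]{MR}, which builds on
Koll\'ar's argument for PAC fields \cite{Kol}. The new step is to satisfy all the
local conditions at once by compactness, using a curve in the style of \cite{HP}.

\begin{proof}
Since we may remove finitely many points from $C$, it is enough to find one point.
We use induction on the number of topologies; with none, this is the definition of
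\PTC. Let $\tau_0,\dots,\tau_n$ be given and write $K_i=K_{\tau_i}$.

By induction, $C(K)\cap\bigcap_{i\geq1}O_i$ is infinite. By Riemann--Roch on the
regular projective model of $C$, there is a non-constant function $f$ whose poles
are simple and lie in this set. Choose a Zariski open $Y\subseteq\mathbb P^1$
containing $\infty$ such that $f^{-1}(Y)$ is contained in $C$ and is finite \'etale
over $Y$. For $i\geq1$, Fact~\ref{IFT} gives an open neighborhood
$U_i\subseteq Y(K_i)$ of $\infty$ such that all $K_i$-points above $U_i$ lie in
$O_i$.

As $K$ is dense in $K_0$, there is $t_0\in K\cap Y(K_0)\cap f(O_0)$. Let
$y=(y_1,\dots,y_e)$ list the $K_0$-points above $t_0$. There is an open neighborhood
$U_0\subseteq K_0\cap Y(K_0)$ of $t_0$ such that each fiber above $U_0$ has exactly
$e$ points over $K_0$, at least one of them in $O_0$.

Let $h:D\to Y$ be the connected component containing $y$ of the $e$-th fiber power
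of $f^{-1}(Y)$ over $Y$. Points of $D$ have pairwise distinct coordinates. The fiber
of $D$ above $\infty$ consists of $K$-points; let $z_\infty$ be one. Being smooth and
connected with a $K$-point, $D$ is geometrically integral. Put
\[\Sigma=\{z\in D(K):h(z)\in U_i\text{ for }1\leq i\leq n\}.\]
If $z\in\Sigma$ and $h(z)\in U_0$, the coordinates of $z$ are all the $K_0$-points of
their fiber. One of them is then in $C(K)\cap\bigcap_{i\geq0}O_i$, and we are done.
So assume that $h(\Sigma)\cap U_0=\emptyset$.

The function $g=1/(h-t_0)$ is \'etale on $D^\circ=D\setminus h^{-1}(t_0)$ and
vanishes at $z_\infty$. The set $g(\Sigma)$ is $\tau_0$-bounded. It is disjoint from
the non-empty $\tau_0$-open set
$Z=\{1/(t-t_0):t\in K\cap U_0,\ t\neq t_0\}$ of $K$.

\begin{claim}
For every $V$-topology $\tau$ on $K$, there is $z_\tau\in D^\circ(K_\tau)$ with
$g(z_\tau)\in Z$. If $\tau=\tau_i$ with $i\geq1$, we can take $h(z_\tau)\in U_i$.
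\end{claim}

\begin{proof}
For $\tau=\tau_0$, the set $h(D(K_0))$ is a neighborhood of $t_0$, so it contains an
element of $K\cap U_0$ other than $t_0$. For $\tau\neq\tau_0$, the image by $g$ of any
neighborhood of $z_\infty$ in $D^\circ(K_\tau)$ is a $\tau$-neighborhood of $0$. It
meets $Z$ because $\tau$ and $\tau_0$ are independent.
\end{proof}

By Fact~\ref{local}, in every model of $T_K$ the equation $g(z)=s$ has a solution
for some $s\in Z$. By compactness, $s$ can always be taken in a fixed finite set
$Z_0\subseteq Z$. Add to $Z_0$ the elements $g(z_{\tau_i})$, $1\leq i\leq n$, and let
$G=\prod_{s\in Z_0}(g-s)$. For $\tau_0$, the set $G(\Sigma)$ is bounded away from $0$
and $g(\Sigma)$ is bounded. So for every small enough $\eps\in K^\times$, the curve
\[W=\{(z,z')\in D^\circ\times D^\circ:G(z)=\eps g(z')\}\]
has no point in $\Sigma\times\Sigma$. By Lemma~\ref{curves}, we can choose $\eps$ so
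that $W$ is smooth and geometrically integral.

Now $W$ contains $(z,z_\infty)$ for every zero $z$ of $G$. Hence $W$ is totally $T$,
and for $i\geq1$ the open subset of $W(K_i)$ where $h(z),h(z')\in U_i$ is non-empty.
By induction, $W$ has a point in $\Sigma\times\Sigma$. This is a contradiction.
\end{proof}

\begin{theorem}\label{approx}
Let $K$ be \PTC\ and satisfy \textup{\textbf{(H)}}. For every totally $T$ variety
$V$, the set $V(K)$ is dense in $\prod_\tau V(K_\tau)$, where $\tau$ ranges over all
$V$-topologies on $K$.
\end{theorem}

\begin{proof}
We may assume that $V$ is affine of positive dimension. Take a point of $V(K)$ and
a point in each of finitely many open sets $O_i\subseteq V(K_{\tau_i})$. These points
are separable over $K$, so by \cite[Lemma~10.1]{JR} they are smooth points of a
geometrically integral $K$-curve in $V$. The smooth locus of this curve has a
$K$-point, so it is totally $T$, and Proposition~\ref{approxcurve} applies.
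\end{proof}

From here on, we use only the following consequence.

\begin{definition}\label{system}
A \emph{system of localizations} of a field $K$ is a family $(K_i)_{i\in I}$ of
algebraic extensions, each with a Henselian $V$-topology, with the following
property. If $V$ is a smooth geometrically integral $K$-variety and every $V(K_i)$
is non-empty, then $V(K)$ is non-empty and dense in $\prod_iV(K_i)$. We write $I_n$
for the set of $i$ such that $K_i$ has a proper separable extension of degree at
most $n$.
\end{definition}

By Fact~\ref{local} and Theorem~\ref{approx}, the $K_\tau$ form such a system.

\begin{remark}\label{remsys}\
\begin{enumerate}
\item Separably closed members can be removed from a system.
\item If $K_i$ is dense in its perfect hull $K_i'$, for a Henselian $V$-topology
extending that of $K_i$, then it can be replaced by $K'_i$. Indeed, on an \'etale
chart $V\to\Aa^d$, every non-empty open subset of $V(K_i')$ contains a point above
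$K_i^d$. Such a point is separable over $K_i$, so it lies in $V(K_i)$.
\item For finite $J\subseteq I$, the map $\Et_n(K)\to\prod_{i\in J}\Et_n(K_i)$ is
onto, by density in affine space and local constancy of $E_a$. So if $K$ is bounded,
then every $K_i$ is bounded and every $I_n$ is finite.
\end{enumerate}
\end{remark}

\section{The tree property of the second kind}\label{s:TP2}

Let $K$ be a pure field with a non-empty system of localizations $(K_i)_{i\in I}$.
There are two reasons for which $K$ can have many more extensions than its
localizations, and we show that each of them gives \TP. The first argument uses the
partition of $K^n$ by isomorphism classes of $E_a$, as in \cite{PW,KMW}. For PAC
fields, its conclusion is due to Chatzidakis \cite{Cha08}.

\begin{proposition}\label{TP2a}
Assume that, for some $n$, the map $\Et_n(K)\to\prod_{i\in I}\Et_n(K_i)$ has
arbitrarily large fibers. Then $K$ has \TP.
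\end{proposition}

\begin{proof}
Let $\varphi(x;u,a,b)$, where $x$ is a single variable and $u,a,b$ are $n$-tuples,
say that $E_{a+xu}\simeq E_b$. Fix $m$. Choose pairwise non-isomorphic \'etale
algebras $E_{b_1},\dots,E_{b_m}$ in one fiber, and let $a=b_1$. For any
$u_1,\dots,u_m\in K^n$, the array $\varphi(x;u_l,a,b_j)$ has $2$-inconsistent rows.
We choose the $u_l$ so that its paths are consistent.

For $f\in m^m$, let $W_f$ be the $K$-scheme of tuples $(x,y_1,\dots,y_m)$ such that
$y_l$, a point of the affine space $E_{b_{f(l)}}$, has characteristic polynomial
$P_{a+xu_l}$, and this polynomial is separable. A $K$-point of $W_f$ realizes the
path $f$. Since $E_a$ and $E_{b_j}$ are isomorphic over each $K_i$, the scheme $W_f$
has a $K_i$-point with $x=0$. So it is enough to make $W_f$ smooth and geometrically
integral.

Over $\alg K$, the scheme $W_f$ does not depend on $f$. It is defined by
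$\chi(y_l)=a+xu_l$, where $y_l\in\Aa^n$ has distinct coordinates and $\chi$ is the
\'etale map sending roots to coefficients. The space of all solutions $(x,u,y)$ is
\'etale over $\Aa^1\times\Aa^{nm}$. On its open subset $x\neq0$ we can solve for $u$,
so it is irreducible. Taking $x=0$ and each $y_l$ to list the roots of $P_a$ gives a
section over $\Aa^{nm}$. As $K$ is infinite, Lemma~\ref{section} provides suitable
$u_l\in K^n$.
\end{proof}

\begin{proposition}\label{TP2b}
If some $I_n$ is infinite, then $K$ has \TP.
\end{proposition}

\begin{proof}
We may assume that infinitely many $K_i$ have a separable extension of degree
exactly $n\geq2$. For $a\in K$ and $B\in K[Y]$ of degree at most $n$, let
\[X(a,B)=\{a+1/B(y):y\in K,\ B(y)\neq0\}.\]
Fix $m$, distinct elements $e_1,\dots,e_m\in K$, and $m$ of these localizations,
which we call $K_1,\dots,K_m$. We first choose points that will realize the paths,
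and only then the parameters.

For each $l$, let $Q_l\in K_l[Y]$ be irreducible and separable of degree $n$, with
$Z_l$ and $\mathcal N_l$ as in Lemma~\ref{noroot}. Choose $c_l\in K_l^\times$ and
neighborhoods $N_{lj}\subseteq K_l$ of $e_j$ so small that the sets
$N_{lj}+c_lZ_l$, $j\leq m$, are pairwise disjoint. Then
\begin{equation}\label{inbox}
X(a,B)\subseteq N_{lj}+c_lZ_l\qquad\text{if $a\in N_{lj}$ and $c_lB\in\mathcal N_l$.}
\end{equation}
The set $O_{lj}=\{e_j+c_l/Q_l(y):y\in K_l,\ Q_l'(y)\neq0\}$ is open and non-empty. So,
for every $f\in m^m$, the set $K\cap\bigcap_lO_{lf(l)}$ is infinite.

Given $x_f$ in this set for each $f$, let $V_{lj}$ be the scheme of tuples
$(a,B,(y_f)_{f\in F})$, where $F=\{f:f(l)=j\}$, such that
\[(x_f-a)B(y_f)=1\quad\text{and}\quad B'(y_f)\neq0\qquad\text{for all }f\in F.\]
As $(x_f)_{f\in F}$ varies in $\mathbb G_m^F$, these schemes form a smooth family,
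since the equations are \'etale in the $y_f$. Solving for the $x_f$ shows that the
total space is open in an affine space. The family has the section $a=0$, $B=Y$,
$y_f=1/x_f$. By Lemma~\ref{section}, we can choose the $x_f\neq0$ so that all the
$V_{lj}$ are geometrically integral.

Each $V_{lj}$ has a $K$-point, given by the section. It also has a $K_l$-point with
$a=e_j$ and $B=Q_l/c_l$. So it has a $K$-point with $a=a_{lj}\in N_{lj}$ and
$B=B_{lj}\in c_l^{-1}\mathcal N_l$. By \eqref{inbox}, the rows of the array
$X(a_{lj},B_{lj})$ are $2$-inconsistent, and $x_f$ realizes the path $f$.
\end{proof}

\begin{theorem}\label{necessary}
Assume that $K$ is \NTP. Then, for every $n$, the set $I_n$ is finite and the fibers
of $\Et_n(K)\to\prod_{i\in I_n}\Et_n(K_i)$ have bounded finite size. In particular,
if every $K_i$ is bounded, so is $K$.
\end{theorem}

\begin{proof}
Combine the two propositions, noting that $\Et_n(K_i)$ is a singleton for
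$i\notin I_n$.
\end{proof}

\section{The class of pseudo $I$-closed fields}\label{s:PIC}

Let $I$ be a non-empty set, possibly infinite. For $i\in I$, let $T_i$ be a complete
theory of fields that eliminates quantifiers in a relational expansion $\cL_i$ of
the ring language. The $\cL_i$ share only the ring language. As in \cite{MR}, we
assume:
\begin{itemize}
\item[\textbf{(H$_i$)}] models of $T_i$ carry a Henselian $V$-topology with a
$\emptyset$-definable basis, and every non-empty definable set has non-empty interior
in its Zariski closure.
\end{itemize}
Models of $T_i$ are perfect, since the $p$-th powers form a subfield with interior.
Let $\cL_I=\bigcup_i\cL_i$ and $T_I=\bigcup_iT_{i,\forall}$. We write $\acl_i$,
$\dcl_i$, $\tp_i$ and $\bdn_i$ for these notions in models of $T_i$, and we take
$\cL_i$-formulas to be quantifier free.

\begin{fact}[{\cite[Lemmas~5.4 and~5.7]{MR}}]\label{generic}
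Let $F\leq M\models T_i$ with $\dcl_i(\emptyset)\subseteq\alg F$. Then
$\acl_i(F)=\alg F\cap M$. If $V$ is smooth and geometrically integral over $F$, an
$\cL_i(F)$-definable subset of $V(M)$ that contains a generic point of $V$ over $F$
has non-empty interior.
\end{fact}

\begin{definition}
A field $K\models T_I$ is \emph{pseudo $I$-closed} (\PIC) if it is
$\cL_I$-existentially closed in every regular extension $F\models T_I$.
\end{definition}

For finite $I$ this is \cite[Definition~5.10]{MR}. The next lemma is close to
\cite[Proposition~4.3 and Theorem~5.11]{MR}.

\begin{lemma}\label{equiv}
Let $K\models T_I$ be a field and $M_i\models T_{i,K}$. The following are equivalent:
\begin{enumerate}[(i)]
\item $K$ is \PIC;
\item $\acl_i(K)\subseteq\alg K$ for all $i$ and, for every smooth geometrically
integral $K$-variety $V$ and all non-empty open $\cL_i(K)$-definable sets
$X_i\subseteq V(M_i)$, $i\in I$, any finitely many of the $X_i$ have a common
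$K$-point;
\item there are models $K_i\models T_{i,K}$ that form a system of localizations of $K$.
\end{enumerate}
In that case $K_i=\dcl_i(K)$.
\end{lemma}

\begin{proof}
We may assume that the $M_i$ are saturated.

(i)$\Rightarrow$(ii). Let $t\in M_i$ be transcendental over $K$. Then $K(t)$ is a model
of $T_I$, with its $\cL_j$-structure for $j\neq i$ taken from any transcendental
element of $M_j$. So every $\cL_i(K)$-formula true of $t$ has infinitely many
solutions in $K$, and $t\notin\acl_i(K)$. Next, each $X_i$ is Zariski dense, so it
contains a generic point of $V$ over $K$. These points make $K(V)$ into a model of
$T_I$, and we apply (i).

(ii)$\Rightarrow$(iii). Let $K_i=\acl_i(K)$, and let $X\subseteq M_i$ be non-empty, open
and $K_i$-definable. The union of its finitely many conjugates over $K$ has a
$K$-point, hence so does $X$. By \textbf{(H$_i$)} and the Tarski--Vaught test,
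$K_i\preccurlyeq M_i$, and $K$ is dense in $K_i$. Taking a union of conjugates again
gives a $K$-definable bounded open neighborhood $U$ of $0$. The sets $b+cU$, with
$b\in K$ and $c\in K^\times$, form a basis of $K_i$. They separate any element from
its conjugates, so $K_i=\dcl_i(K)$. It also follows that $K$-definable open sets form
a basis of $V(K_i)$, so (ii) gives (iii).

(iii)$\Rightarrow$(i). Let $a$ be a tuple in a regular extension $F\models T_I$ that
satisfies finitely many $\cL_i(K)$-formulas $\theta_i$. Let $V$ be the smooth part of
its locus over $K$. For every $i$, the field $F$ embeds in an elementary extension of
$K_i$. So $V(K_i)\neq\emptyset$, and $\theta_i$ has interior in $V(K_i)$ by
Fact~\ref{generic}. Hence the $\theta_i$ have a common $K$-point.
\end{proof}

\begin{lemma}\label{elem}
Any elementary extension $K'$ of a bounded \PIC\ field $K$ is \PIC.
\end{lemma}

\begin{proof}
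We check (ii) for $K'$. Its first part holds by Fact~\ref{generic}. Its second part
is birationally invariant. So we may assume that $V$ is given by $P(x,y)=0$ and
$R(x)\neq0$, where $P$ is absolutely irreducible and monic of degree $n$ in $y$, and
$R$ is a non-zero multiple of its discriminant. For $i\notin I_n$, such a variety has
points in any model of $T_i$ over which it is defined. By Remark~\ref{remsys}, $I_n$ is
finite. So we need only consider sets $X_i$ for $i$ in a finite set containing $I_n$.

Fix this finite set, the degrees of $P$ and $R$, and the formulas defining the $X_i$.
Absolute irreducibility, and the fact that $X_i$ is open and non-empty, are
quantifier free conditions on the parameters. The required statement is then a
sentence. It holds in $K$, hence in $K'$.
\end{proof}

We now show that \textbf{(H$_i$)} holds automatically for bounded pure fields. The
idea of finding a tame valuation in a saturated extension is borrowed from
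\cite{JK}, and the definability of the topology is due to Prestel \cite{Pre}.

\begin{proposition}\label{auto}
Let $L$ be a bounded field with a Henselian $V$-topology, and let $M$ be its perfect
hull. The topology extends to a Henselian $V$-topology on $M$ in which $L$ is dense.
If $L$ is not separably closed, the Morleyized theory of the pure field $M$ satisfies
\textup{\textbf{(H$_i$)}}.
\end{proposition}

\begin{proof}
In characteristic $p$, the topology comes from a valuation $v$, which extends to $M$.
Raising coefficients to a $p^m$-th power shows that the extended topology is
Henselian. Let $a\in L$. By boundedness, $\{z^p-z:z\in L\}$ has finite index in $L$.
So the additive group of those $u$ for which $au^p=z^p-z$ is solvable has finite
index too, and is unbounded. For such $u$ with $v(u)<0$, the element $y=z/u$ satisfies
$y^p-a=u^{1-p}y$, and so $v(y)\geq\min(0,v(a))$. Hence $y^p$ can be made arbitrarily
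close to $a$. So $L^p$ is dense in $L$, and $L$ is dense in $M$.

Now let $Q\in M[Y]$ be irreducible of degree $n\geq2$. The set
$\{1/Q(y):Q'(y)\neq0\}$ is open, non-empty and bounded, by Lemma~\ref{noroot}. Its
affine images, for all such $Q$, form a $\emptyset$-definable basis. Thus every model
of the theory is perfect and bounded and has a definable Henselian $V$-topology, and
it suffices to consider sets defined over $M$.

Let $X$ be such a set. Let $c\in X(M')$, where $M\preccurlyeq M'$, be generic over $M$
in a component of the Zariski closure $V$ of $X$. Let $M^*\succcurlyeq M'$ be
$|M'|^+$-saturated. The union of the $M'$-definable bounded sets is a valuation ring
of $M^*$ containing $M'$. Its maximal ideal $\m$ is the intersection of the
$M'$-definable neighborhoods of $0$. By saturation $\m$ is a neighborhood of $0$, and
the valuation is Henselian because the topology is.

As $M'$ is bounded, every finite extension of $M^*$ is defined by an irreducible
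separable polynomial with coefficients in $M'$. By Hensel's lemma, this polynomial
stays irreducible over the residue field. So all finite extensions are unramified, and
$M^*$ is a tame valued field.

Let $c'\in V(M^*)$ be congruent to $c$ modulo $\m$. Then $c$ and $c'$ satisfy the same
polynomial equations over $M$. So the perfect hull $F$ of $M(c)$ has two embeddings in
$M^*$, sending $c$ to $c$ and to $c'$. Both images are trivially valued, and both
embeddings induce the same map to the residue field. We use the following case of
\cite[Theorem~7.1]{Kuh}. Two tame fields are elementarily equivalent over a common
trivially valued perfect subfield if their value groups are elementarily equivalent
and their residue fields are elementarily equivalent over that subfield. It gives
$c'\equiv_Mc$, so $c'\in X$. Hence $X$ has interior in $V$, in $M^*$ and therefore in
$M$.
\end{proof}

\section{Bounded pseudo $I$-closed fields}\label{s:bounded}

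In this section and the next, $K$ is a bounded \PIC\ field and $\KK\succcurlyeq K$ is
sufficiently saturated and homogeneous. By Lemma~\ref{elem}, $\KK$ is \PIC. Its
localizations are the fields $\KK_i=\dcl_i(\KK)$. Since $K$ is bounded,
$\sep\KK=\KK\sep K$.

A field $E$ with $K\leq E\leq\KK$ is \emph{closed} if $E\leq\KK$ is regular. For
instance, elementary substructures containing $K$ are closed. If the degree of
imperfection is finite, a $p$-basis of $K$ is a $p$-basis of $\KK$, hence of every
closed $E$, so that $E=KE^p$.

\begin{lemma}\label{closed}
Let $K\leq E\leq\KK$ with $\KK$ separable over $E$. Then $E$ is closed if and only if
$\sep E=E\sep K$.
\end{lemma}

\begin{proof}
The composite $\Gal(\KK)\to\Gal(E)\to\Gal(K)$ is bijective. So the first map is
surjective if and only if the second is injective.
\end{proof}

\begin{lemma}\label{embed}
Let $E$ be small and closed, and let $F\models T_I$ be a small regular extension of
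$E$. If $K$ has finite degree of imperfection, assume that $F=KF^p$. Then there is an
$\cL_I(E)$-embedding $f:F\to\KK$ such that $\KK$ is separable over $f(F)$.
\end{lemma}

\begin{proof}
The fraction field $F'$ of $F\otimes_E\KK$ is regular over $\KK$. For each $i$, embed
$F$ over $E$ in a large model of $T_{i,\KK}$. By Fact~\ref{generic}, we may take the
image algebraically independent from $\KK$ over $E$, and hence linearly disjoint. This
makes $F'$ a model of $T_I$ extending both $F$ and $\KK$.

Let $B$ be a $p$-basis of $F$ over $E$. It is empty unless $K$ has infinite degree of
imperfection. By saturation, there is a family $(t_\beta)_{\beta\in B}$ in $\KK$ that
is $p$-independent over $E$. Let $F''=F'((\beta-t_\beta)^{1/p}:\beta\in B)$. It is a
model of $T_I$, because models of the $T_i$ are perfect. A $p$-basis of $\KK$ together
with the $\beta-t_\beta$ is a $p$-basis of $F'$. So the former stays $p$-independent
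in $F''$, and $F''$ is separable over $\KK$. Being purely inseparable over $F'$, it is
regular over $\KK$.

By existential closure and saturation, there is an $\cL_I(E)$-embedding $f:F\to\KK$
with $f(\beta)-t_\beta\in\KK^p$ for all $\beta$. It sends a $p$-basis of $F$ to a
$p$-independent subset of $\KK$.
\end{proof}

The following extends \cite[Proposition~6.7]{MR} to imperfect fields.

\begin{proposition}\label{types}
Every $\cL_I(K)$-isomorphism between small closed fields is elementary.
\end{proposition}

\begin{proof}
We show that these isomorphisms form a back-and-forth system. Let $f$ be one, with
domain $E$, and let $F\geq E$ be small and closed. By Lemma~\ref{embed}, $f$ extends to
an embedding of $F$ such that $\KK$ is separable over the image. By
Lemma~\ref{closed}, $\sep F=F\sep K$. The image has the same property, so it is closed.
\end{proof}

\section{Amalgamation and burden}\label{s:burden}

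A type $p(x,A_0)$ is \emph{consistent along} an indiscernible sequence $(A_j)_j$ if
$\bigcup_jp(x,A_j)$ is consistent. For $\cL_i$-types, this is meant in models of
$T_{i,\KK}$. The next result replaces the $3$-amalgamation theorem of
\cite{Mon,MR}. It treats a whole sequence at once and applies to infinite tuples.

\begin{proposition}\label{amalg}
Let $A$ be small and closed. Let $(A_j)_{j<\omega}$ be an $A$-indiscernible sequence of
enumerated small closed extensions of $A$, algebraically independent over $A$. Let $c$
be a small tuple, let $C=\alg{A(c)}\cap\KK$, and assume that $\KK$ is separable over
$C$ and over $CA_0$. If every $\tp_i(c/A_0)$ is consistent along $(A_j)_j$, then so is
$\tp(c/A_0)$.
\end{proposition}

\begin{proof}
Let $B$ be a small closed field containing all the $A_j$.

\begin{claim}\label{c1}
For each $i$, some model of $T_{i,\KK}$ contains a field $C^i$, algebraically
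independent from $B$ over $A$, such that $C^iA_j$ has the same $\cL_i$-type as $CA_0$
for all $j$.
\end{claim}

\begin{proof}
Let $c'$ realize $\tp_i(c/A_0)$ along the sequence, and let $e$ be a finite tuple of
$C$. For each $j$, there is $e_j$ such that $c'e_jA_j$ and $ceA_0$ have the same
$\cL_i$-type. The $e_j$ are roots of the same polynomials over $A(c')$, so infinitely
many of them equal some $e'$.

The transcendence degree of $e'$ over $AA_0\cdots A_{m-1}$ is constant from some $m$ on.
Since the $A_j$ are independent over $A$, it follows that $e'$ is independent from
$\bigcup_{j\geq m}A_j$ over $A$. By indiscernibility and compactness, we get $C^i$
independent from $\bigcup_jA_j$ over $A$. By Fact~\ref{generic}, we can move it over
$\bigcup_jA_j$ to make it independent from $B$.
\end{proof}

In particular, $C$ is independent from $A_0$ over $A$. As $A\leq C$ is regular, they are
linearly disjoint. In a large algebraically closed field containing $B$, take a copy
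$\tilde C$ of $C$ linearly disjoint from $B$ over $A$. The field
$D=\alg{(CA_0)}\cap\KK$ is closed, and separable over $CA_0$. Extend the natural
isomorphism $CA_0\to\tilde CA_j$ to an embedding $\sigma_j$ of $D$, and let $D_j$ be its
image.

\begin{claim}\label{c2}
$D_j$ is linearly disjoint from $\alg BD_0\cdots D_{j-1}$ over $\tilde CA_j$.
\end{claim}

\begin{proof}
Let $Z$ be the algebraic closure of the field generated by $A$, the $A_k$ for $k<j$,
and a transcendence basis of $B$ over $A_0\cdots A_j$. The fields $\alg{\tilde C}$,
$\alg{A_j}$ and $Z$ are independent over $\alg A$. The field
$\alg BD_0\cdots D_{j-1}$ is contained in $L=\alg{(A_jZ)}\alg{(\tilde CZ)}$.

Let $P$ be the minimal polynomial over $\tilde CA_j$ of an element of $D_j$. It is
separable, and it is irreducible over $\tilde C\alg{A_j}$ because $A_j\leq D_j$ is
regular. By Lemma~\ref{closed}, $\sep{\tilde C}=\tilde C\sep K$. So
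$\alg{\tilde C}\alg{A_j}$ is purely inseparable over $\tilde C\alg{A_j}$, and $P$ is
irreducible over it. A monic factor of $P$ over $L$ has its coefficients in
$\alg{(\tilde CA_j)}\cap L$, which is $\alg{\tilde C}\alg{A_j}$ by Fact~\ref{three}. So
$P$ is irreducible over $L$, and we conclude by the primitive element theorem.
\end{proof}

Let $F$ be the compositum of $B$ and all the $D_j$. By Claim~\ref{c2}, $F$ is the tensor
product over $\tilde CB$ of the fields $D_j\otimes_{\tilde CA_j}\tilde CB$. Also $F$ is
linearly disjoint from $\tilde C\alg B$ over $\tilde CB$, so it is regular over $B$.

Give $D_j$ the $\cL_I$-structure of $D$, and fix $i$. By Claim~\ref{c1}, there is a field
isomorphism $\tilde CB\to C^iB$ over $B$, and it is an $\cL_i$-embedding on each
$\tilde CA_j$. By quantifier elimination, each of these restrictions extends to an
$\cL_i$-embedding of $D_j$ in a large model of $T_{i,\KK}$. Together these maps define a
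homomorphism on the tensor product $F$, which is a field. Pulling back the structure for
each $i$ makes $F$ a model of $T_I$ extending $B$ and every $D_j$.

If the degree of imperfection is finite, then $F=KF^p$, since the same is true of $B$
and of the $D_j$. So Lemma~\ref{embed} gives an $\cL_I(B)$-embedding $f:F\to\KK$ with
$\KK$ separable over $f(F)$. The extensions $\tilde CA_j\leq\tilde CB\leq F$ are
separable, the first being a base change of $A_j\leq B$. Hence $F$ is separable over
$D_j$, and $f(D_j)$ is closed by Lemma~\ref{closed}. By Proposition~\ref{types}, every
$f\circ\sigma_j$ is elementary. These maps send $A_0$ to $A_j$, and they all send $c$ to
the same tuple.
\end{proof}

\subsection{Burden}

Say that $\kappa$ is an \emph{$(i,d)$-depth} if $\Aa^d$ has a pattern of depth $\kappa$
in a model of $T_i$.

\begin{proposition}\label{upper}
Consider a pattern in $\KK^d$. If $K$ is perfect, its rows can be partitioned into sets
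$\Lambda_i$, $i\in I$, such that $|\Lambda_i|$ is an $(i,d)$-depth. If $K$ is imperfect,
all but countably many of its rows can be partitioned into sets $\Lambda_{i,e}$, $i\in I$,
$e\geq1$, such that $|\Lambda_{i,e}|$ is an $(i,e)$-depth.
\end{proposition}

\begin{proof}
Let $\varphi_l(x,a_{lj})$ be the pattern. Add Skolem functions. We may assume that the
rows are indexed by $\omega+\omega^*$ and are mutually indiscernible over $K$ in the
expanded language. Let $A$ be the Skolem hull of $K$ and of the $\omega^*$-parts of all
the rows. For $j<\omega$, let $A_{lj}$ be the Skolem hull of $Aa_{lj}$, enumerated by
terms. These fields are closed, and the sequences $(A_{lj})_{j<\omega}$ are mutually
indiscernible over $A$.

The type of $A_{lj}$ over the $A_{l'j'}$ with $l'\neq l$ or $j'<j$ is finitely satisfiable
in $A$: replace $j$ by a low enough index in $\omega^*$. So a finite tuple from these other
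fields that is algebraically independent, or $p$-independent, over $A$ remains so over
$A_{lj}$. This has two consequences. First, each sequence $(A_{lj})_j$ is algebraically
independent over $A$. Second, in characteristic $p$, the subspaces $U_l$ of
$\Omega_{\KK/A}$ spanned by the differentials of elements of $A_{l0}$ form a direct sum.

Let $c_0$ realize the path $(\varphi_l(x,a_{l0}))_l$. We choose a tuple $c\supseteq c_0$
such that $\KK$ is separable over $C=\alg{A(c)}\cap\KK$ and over the fields $CA_{l0}$. If
$K$ is perfect, $c=c_0$ works for every $l$.

If $K$ is imperfect, let $c$ enumerate a countable field $C_0$ containing $c_0$ such that
$(C_0,A\cap C_0)\preccurlyeq(\KK,A)$ as pairs of fields. Let $B$ be a $p$-basis of $C_0$
over $A\cap C_0$. By elementarity, $B$ is $p$-independent over $A$ in $\KK$. Suppose that
$E\geq A$ is closed and that $B$ is $p$-independent over $E$. Then $B$, together with a
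$p$-basis of $E$, generates $EC_0$ over $(EC_0)^p$ and is $p$-independent in $\KK$. So $\KK$
is separable over $EC_0$, and hence over $EC$. This applies to $E=A$. It applies to
$E=A_{l0}$ unless $U_l$ meets the span of $dB$ non-trivially. That span has countable
dimension, so this happens for only countably many $l$. Discard these rows.

For each remaining $l$, the type $\tp(c/A_{l0})$ contains $\varphi_l(x,a_{l0})$, so it is
inconsistent along row $l$. By Proposition~\ref{amalg}, there are $i(l)\in I$ and a formula
$\theta_l\in\tp_{i(l)}(c/A_{l0})$ that is inconsistent along this row. By
Fact~\ref{patterns}(1), the rows of the $\theta_l$ with $i(l)=i$ form a pattern in $T_i$. This
proves the perfect case. In the imperfect case, sort the rows further according to an
integer $e$ such that $\theta_l$ involves only the first $e$ coordinates of $c$.
\end{proof}

For the lower bound we need a version of \cite[Lemma~7.7]{MR}. The equality
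$\KK_i=\dcl_i(\KK)$ shortens its proof.

\begin{lemma}\label{open}
Let $\kappa$ be a small $(i,d)$-depth and $W$ a smooth $d$-dimensional variety over $\KK$.
Every non-empty open definable $X\subseteq W(\KK_i)$ has a pattern of depth $\kappa$
consisting of open sets with parameters in $\KK$.
\end{lemma}

\begin{proof}
The model $\KK_i$ is sufficiently saturated. Indeed, any small subset is definable over a
small $E\leq\KK$. A non-algebraic $1$-type over $E$ consists of sets with interior, so it is
realized in $\KK$, by density and saturation.

We first find a pattern of open sets in $\KK_i^d$, by induction on $d$. For $d=0$ there are
no rows. By \textbf{(H$_i$)} and Fact~\ref{patterns}(2), we may assume that each row consists
either of open sets or of sets that are not Zariski dense. If some row is of the second kind,
the other rows form a pattern in a hypersurface. By Noether normalization and
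Fact~\ref{patterns}(3), they give a pattern in $\KK_i^{d-1}$. By induction we may take this
pattern open, and we add a row of disjoint open sets in the last coordinate.

By Fact~\ref{IFT}, $X$ has a definable open subset definably homeomorphic to a neighborhood
$U$ of $0$ in $\KK_i^d$. Choose a realization of each finite partial path. By saturation, one
homothety sends all these points into $U$. We thus get a pattern of open sets in $X$.

Finally, stretch its rows to length $|\cL_i|^+$. Each tuple of parameters is the image of a
tuple of $\KK$ by a $\emptyset$-definable function. In each row, keep infinitely many entries
that use the same function.
\end{proof}

The \emph{dimension} of a definable set is that of its Zariski closure.

\begin{theorem}\label{burden}
Let $K$ be a bounded \PIC\ field, where $I$ is any non-empty set.
\begin{enumerate}
\item If $K$ is perfect and $X$ is definable of dimension $d\geq1$, then $X$ has a pattern of
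depth $\kappa$ if and only if $\kappa=\sum_i\kappa_i$ for some $(i,d)$-depths $\kappa_i$. In
particular,
\[\bdn(X)=\sum_{i\in I}\bdn_i(\Aa^d).\]
\item If $K$ is imperfect, then it is not strong, and
\[\bdn(K)=\sum_{i\in I}\sum_{d\geq1}\bdn_i(\Aa^d).\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ be a smooth geometrically integral $d$-dimensional variety over $\KK$. For $i\in I$,
let $X_i\subseteq W(\KK_i)$ be non-empty, open and definable, with $X_i=W(\KK_i)$ for all but
finitely many $i$. Given $(i,d)$-depths $\kappa_i$, Lemma~\ref{open} provides a pattern in each
$X_i$. A finite partial path through the union of these patterns defines non-empty open subsets
of finitely many $W(\KK_i)$, so it has a $\KK$-point. Hence
\begin{equation}\label{lower}
W(\KK)\cap\bigcap_iX_i\ \text{ has a pattern of depth }\sum_i\kappa_i.
\end{equation}

(1) By Noether normalization, $X$ maps to $\KK^d$ with bounded finite fibers. So
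Proposition~\ref{upper} gives one direction.

Conversely, let $X$ be defined over a small closed $E$. Choose $c\in X$ of transcendence degree
$d$ over $E$, and let $D=\alg{E(c)}\cap\KK$. By Lemma~\ref{closed}, every copy of $D$ over $E$ in
$\KK$ is closed. By Proposition~\ref{types} and compactness, there are a finite tuple
$e\supseteq c$ of $D$ and finitely many formulas $\theta_i\in\tp_i(e/E)$ whose conjunction implies
$c\in X$. Let $W$ be a smooth dense open subset, defined over $E$, of the locus of $e$ over $E$,
on which the projection to the coordinates of $c$ has finite fibers. Let $X_i$ be the interior of
$\theta_i$ in $W(\KK_i)$, and $X_i=W(\KK_i)$ for the other $i$. These sets are non-empty by
Fact~\ref{generic}. We conclude by \eqref{lower} and Fact~\ref{patterns}(3).

(2) Each $\bdn_i(\Aa^d)$ is at least $1$, so the double sum is infinite and
Proposition~\ref{upper} gives the upper bound.

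For the lower bound, take $t\in K\setminus K^p$, and define partial functions $\mu,\nu$ by
$x=\mu(x)^p+t\nu(x)^p$. Let $\pi_m=\mu\circ\nu^m$. For each $m$, the map $(\pi_0,\dots,\pi_m)$ is
onto $\KK^{m+1}$. Assign to each $d$ its own block of $d$ of the functions $\pi_m$. Given
$(i,d)$-depths $\kappa_{i,d}$, pull back by this block the pattern that \eqref{lower} gives for
$W=\Aa^d$. Together these form a pattern of depth $\sum_{i,d}\kappa_{i,d}$ in $\KK$.
\end{proof}

\section{Classification}\label{s:class}

\begin{theorem}\label{mainPIC}
A bounded \PIC\ field is \NTP\ if and only if every $T_i$ is. It is strong if and only if it is
perfect, $I$ is finite and every $T_i$ is strong. If the models of the $T_i$ are bounded, then
every unbounded \PIC\ field has \TP, already as a pure field.
\end{theorem}

\begin{proof}
This follows from Theorem~\ref{burden}, Lemma~\ref{equiv} and Theorem~\ref{necessary}.
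\end{proof}

In the next statement all fields are considered in the ring language.

\begin{theorem}\label{main}
Let $K$ be a \PTC\ field satisfying \textup{\textbf{(H)}}, and assume that every $K_\tau$ is
bounded. The following are equivalent:
\begin{enumerate}[(i)]
\item $K$ is \NTP;
\item $K$ is bounded and every $K_\tau$ is \NTP.
\end{enumerate}
If $K$ is bounded, perfect and not PAC, then $\bdn(K)=\sum_{K_\tau\neq\sep K}\bdn(K_\tau)$.
\end{theorem}

\begin{proof}
By Theorems~\ref{approx} and~\ref{necessary}, (i) implies that $K$ is bounded. So assume that it
is. Let $I$ be the set of $\tau$ with $K_\tau\neq\sep K$. If $I$ is empty, then $K$ is bounded and
PAC, hence simple \cite{CP}, and (i) and (ii) both hold.

Otherwise, let $(K_i)_{i\in I}$ be the perfect hulls of these localizations, and let $T_i$ be the
Morleyized theory of the field $K_i$. By Proposition~\ref{auto}, Remark~\ref{remsys} and
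Lemma~\ref{equiv}, the structure induced on $K$ is \PIC.

We claim that this structure is definable, with parameters, in the pure field $K$. Let
$K'\succcurlyeq K$ in $\cL_I$, with localizations $K_i'\succcurlyeq K_i$. Since
$\sep{(K')}=K'\sep K$, the field $K_i'$ is the perfect hull of $K'(K_i\cap\sep K)$. A field
automorphism of $K'$ over $K$ extends to $K'\sep K$ fixing $\sep K$, and so it extends to the field
$K_i'$. It therefore preserves the $\cL_i$-structure. The claim follows by Svenonius' theorem.

Theorem~\ref{burden} now gives the formula for the burden, and shows that $K$ is \NTP\ if and only
if every $K_i$ is. The same argument applies to each $K_\tau\neq\sep K$, which is a system of
localizations of itself. So $K_\tau$ is \NTP\ if and only if its perfect hull is. The remaining
$K_\tau$ are separably closed, hence stable.
\end{proof}

\begin{corollary}\label{PpC}
A pseudo $p$-adically closed field is \NTP\ if and only if it is bounded.
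\end{corollary}

\begin{proof}
These are the \PTC\ fields for the theory $T$ of $p$-adically closed fields
\cite[Example~3.6]{MR}. A relatively algebraically closed subfield of a $p$-adically closed field is
$p$-adically closed. So \textbf{(H)} holds and, by Fact~\ref{local}, every $K_\tau$ is $p$-adically or
algebraically closed. Such fields are bounded and NIP.
\end{proof}

The same proof applies when $T$ is a finite disjunction of theories of local fields of
characteristic zero.

\begin{corollary}\label{PAC}
A PAC field, perfect or not, with an arbitrary family of valuations is \NTP\ if and only if it is
bounded.
\end{corollary}

\begin{proof}
Unbounded PAC fields have \TP\ \cite{Cha08}, and bounded ones are simple \cite{CP}. So assume that
$K$ is bounded and that the family is finite, non-empty and consists of non-trivial valuations. Let
$I$ be the set of its dependence classes. The valuations in a class $i$ have a common non-trivial
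coarsening $w_i$. Extend $w_i$ to $\alg K$, and extend the valuations in the class to refinements of
this extension. Let $T_i$ be the Morleyized theory of the resulting structure. It is \NTP\ by
\cite{Joh}. It satisfies \textbf{(H$_i$)} because it is an algebraically closed valued field with
extra structure on the residue field \cite[Example~5.2]{MR}.

By Fact~\ref{local} for the theory of algebraically closed fields, every $K_\tau$ is $\sep K$. By
Theorem~\ref{approx}, Proposition~\ref{auto} and Remark~\ref{remsys}, our copies of $\alg K$ form a
system of localizations. So $K$ is \PIC, and Theorem~\ref{mainPIC} applies.
\end{proof}

\subsection{Unbounded localizations}

It is natural to hope that the conclusion of Theorem~\ref{necessary}, together with \NTP\ for the
localizations, characterizes \NTP\ in general. This fails even with a single localization.

\begin{theorem}\label{counter}
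There is a field $K$ with a system of localizations consisting of a single NIP field $K_1$ such that:
\begin{enumerate}
\item the fibers of $\Et_n(K)\to\Et_n(K_1)$ have at most $n!$ elements;
\item the pure field $K$ has \TP.
\end{enumerate}
Moreover, $K$ is \PIC\ for $I=\{1\}$, and it is \PTC\ with \textup{\textbf{(H)}} for $T=T_1$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a lexicographic direct sum of countably many copies of $\mathbb Z$, and let $T_1$ be
the Morleyized theory of the valued field $M=\mathbb C((t^\Gamma))$. It is NIP \cite{Del,GS} and
satisfies \textbf{(H$_1$)} \cite[Example~5.2]{MR}. Label the monomials corresponding to the standard
basis of $\Gamma$ as $a_{lj}$, for $l,j<\omega$, and $e_s$, for $s\in\omega^{<\omega}$. They are
algebraically independent over $\mathbb C$ and independent modulo squares in $M$. Let $F\leq M$ be the
field they generate over $\mathbb C$, and let
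\[\mathcal D=\{e_s:s\in\omega^{<\omega}\}\cup\{e_sa_{ls(l)}:s\in\omega^{<\omega},\ l<|s|\}.\]

Let $F_2$ be obtained from $F$ by adjoining square roots of the generators, and let $S=\Gal(F_2/F)$. For
$d\in\mathcal D$, let $\chi_d$ be the quadratic character of $\sqrt d$, let
$z_d=(1+\sqrt d)/(1-\sqrt d)$, and let $w_d$ be a cube root of $z_d$. The element $z_d$ is not a cube in
the rational function field $F_2$, and $\sigma(z_d)=z_d^{\chi_d(\sigma)}$ for $\sigma\in S$. So
$N=F_2(w_d:d\in\mathcal D)$ is Galois over $F$. Since the $\chi_d$ are distinct, Kummer theory gives
\[U=\Gal(N/F_2)=\prod_{d\in\mathcal D}\mathbb Z/3\mathbb Z,\]
where $S$ acts on the $d$-th factor by $\chi_d$. Let $Q=\Gal(N/F)$.

The simple quotients of the $S$-module $U$ are its factors. So every cubic subextension of $N/F$ has
discriminant in $\mathcal D$, modulo squares. Conversely, the polynomial $Y^3-3Y-(z_d+z_d^{-1})$, with root
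$w_d+w_d^{-1}$, is irreducible over $F$ and has discriminant $d$ modulo squares. It has a root in $M$: the
$1$-unit $z_d$ has a unique cube root $w$ among the $1$-units of $M(\sqrt d)$, and the conjugate of $w$ is
$w^{-1}$.

Consider the class of fields $K\models T_{1,\forall}$ that extend the $\cL_1$-structure $F$ and are linearly
disjoint from $N$ over $F$. It is closed under unions of chains, so it has an existentially closed member
$K$. Regular extensions of $K$ that satisfy $T_{1,\forall}$ are in the class, so $K$ is \PIC. Let $K_1$ be its
localization. The last sentence of the theorem is then clear. No proper finite extension of $K$ inside $K_1$
is in the class. Therefore:
\begin{equation}\label{minimal}
\text{no proper closed subgroup of $\Gal(K)$ containing $\Gal(K_1)$ maps onto $Q$.}
\end{equation}

The generators of $F$ are independent modulo squares in $K_1$, so $\Gal(K_1)$ maps onto $S$. The $S$-module $U$
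is topologically generated by $(1,1,\dots)$. By \eqref{minimal}, $\Gal(K)$ is generated by $\Gal(K_1)$ and one
further element. So a homomorphism from $\Gal(K_1)$ to the symmetric group on $n$ letters has at most $n!$
extensions to $\Gal(K)$. This proves (1).

Let $\Delta$ be the set of discriminants, up to square factors, of irreducible cubics over $K$ with a root in
$K_1$. By \eqref{minimal}, the field generated by such a root is not linearly disjoint from $KN$ over $K$. It
has prime degree, so it lies in $KN$. Hence $\Delta=\mathcal D\cdot K^{\times2}$.

The set $\Delta$ is definable in the pure field. Let $g(y)=1/(y^2-a_{00})-1/(1-a_{00})$, which is \'etale on
$y(y^2-a_{00})\neq0$ and vanishes at $1$. We claim that a separable cubic $P$ has a root in $K_1$ if and only if,
for every $\delta\in K^\times$, the equation $P(y)=\delta g(y')g(y'')$ has a solution in $K$. If there is no root,
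then by Lemma~\ref{noroot} the set $P(K)$ is bounded away from $0$ and $g(K)$ is bounded, so small $\delta$ fail.
If there is a root, the curve $P(y)=\eps g(y')$ has a $K_1$-point with $y'=1$. By Lemma~\ref{curves}, it has a
$K$-point for all but finitely many $\eps$, and we take $\eps=\delta g(y'')$ for a suitable $y''$.

Finally, let $\varphi(x,y)$ be the formula $x\in\Delta\wedge xy\in\Delta$. Then $\varphi(x,a_{lj})$ holds if and only
if $x$ is equal, modulo squares, to $e_s$ or $e_sa_{lj}$ for some $s$ with $s(l)=j$. So the array
$\varphi(x,a_{lj})$ has $2$-inconsistent rows, and the $e_s$ realize its finite partial paths. This proves (2).
\end{proof}

\end{document}
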